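\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\aet}{\mathrm{\acute{e}t}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\tor}{\mathrm{tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Ribet's finiteness theorem over maximal Kummer extensions of infinite algebraic fields}
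\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K(K^{1/\infty})$ be the field generated by all roots of all elements of a field $K$. For a number field $K$, Lombardo and Szamuely proved that the odd degree \'etale cohomology with $\Q/\Z$-coefficients of a smooth projective variety has finitely many invariants over $K(K^{1/\infty})$. This improved theorems of Ribet, R\"ossler--Szamuely and Murotani--Ozeki. We prove the same finiteness, even for classes of bounded degree, for every algebraic extension $K$ of $\Q$ whose ramification indices above $\ell$ are finite and $o(\sqrt{\ell})$. If $K/\Q$ is Galois, $o(\ell)$ suffices. The exponent $1/2$ and the bound $o(\ell)$ are optimal. For subfields $K$ of finite extensions of $\Q^{\cyc}$ we give a necessary and sufficient condition. For example, finiteness holds for the cyclotomic $\Z_p$-extension $K$ of $\Q$ exactly when $p\ge 5$. We also obtain new TKND-AVKF fields.
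\end{abstract}

\tableofcontents

\section{Introduction}

An abelian variety over a number field $k$ has finitely many $k$-rational torsion points, and it is an old problem to decide over which infinite extensions of $k$ this remains true. Ribet \cite[Appendix]{KL} proved it for the field $k^{\cyc}$ generated by all roots of unity. Over the maximal abelian extension, complex multiplication is the only obstruction (Zarhin \cite{Za}; see \cite{Hu,LS} for solvable extensions). R\"ossler and Szamuely \cite{RS} found a cohomological form of Ribet's theorem: for a smooth proper variety $X$ over $k$ and odd $i$, the group
\begin{equation}\label{inv}
H^i_{\aet}(X_{\Qb},\Q/\Z(j))^{G_M}
\end{equation}
is finite when $M=k^{\cyc}$.

For a field $K$ of characteristic $0$, write $K^{\Kum}:=K(K^{1/\infty})$ for its maximal Kummer extension. Murotani and Ozeki \cite[Theorems 1.1 and 2.9]{MO} proved that \eqref{inv} is finite for certain subfields $M$ of $K^{\Kum}$, in which the $p$-power roots for small $p$ are taken only from a finitely generated group. Their field $K$ may have infinite degree, under two hypotheses:
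\begin{itemize}
\item[(a)] $K$ is contained in a finite extension of $\Q^{\cyc}$;
\item[(b)] the ramification indices of $K$ are uniformly bounded.
\end{itemize}
Lombardo and Szamuely \cite[Theorem 1.1]{LS} then treated the whole of $K^{\Kum}$ when $K$ is a number field. On the way \cite[\S 5]{LS} they proved vanishing theorems over $L^{\cyc}$ for some infinite extensions $L/k$: with $\Q_\ell$-coefficients if $L$ has bounded local degrees, and with $\F_\ell$-coefficients if $L/k$ is abelian and $L^{\cyc}/k^{\cyc}$ has finite exponent.

In this paper $M$ is always the whole of $K^{\Kum}$. We first remove (a) and weaken (b) to an optimal growth condition. Then, keeping (a), we replace (b) by a necessary and sufficient condition.

Let $L$ be a field of characteristic $0$ containing all roots of unity. The {\it degree over $L$} of an element of a $G_L$-module is the cardinality of its orbit. We call $L$ {\it H-tor-finite} if $H^i_{\aet}(X_{\overline L},\Q/\Z(j))^{G_L}$ is finite for every smooth proper $L$-scheme $X$, every odd $i$ and every $j$. We call $L$ {\it strongly H-tor-finite} if each of these cohomology groups has, for every $d$, only finitely many elements of degree $\le d$ over $L$.

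For $K\subset\Qb$ and a finite place $v$ of $\Qb$, let $e_v(K)$ be the absolute ramification index of $K$ at $v$. For a prime $\ell$, put
$$
\varepsilon_\ell(K):=\sup_{v,w\mid \ell}\ \mathrm{lcm}(e_v(K),e_w(K))\le\infty .
$$

\begin{theorem}\label{MT:ram}
Let $K_0$ be a subfield of $\Qb$ such that every $e_v(K_0)$ is finite and $\varepsilon_\ell(K_0)/\ell\to 0$ as $\ell\to\infty$. Let $K$ be a finitely generated extension of $K_0$. Then $M=K^{\Kum}$ is strongly H-tor-finite. In particular, $A(M)_{\tor}$ is finite for every abelian variety $A$ over $M$.
\end{theorem}

If $K_0/\Q$ is Galois, the growth condition reads $e_v(K_0)=o(\ell)$. In general it follows from $\sup_{v\mid\ell}e_v(K_0)=o(\sqrt\ell)$. Thus the theorem applies to every field satisfying (b), such as the composite of all number fields of degree $\le d$ or the maximal unramified extension of a number field. For every $\delta>0$, even the finiteness of \eqref{inv} becomes false if $o(\ell)$ is replaced by $\delta\ell$, or $o(\sqrt\ell)$ by $O(\ell^{1/2+\delta})$; see Proposition \ref{sharp}.

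One step of the proof works over any field.

\begin{theorem}\label{MT:transfer}
Let $K$ be a field of characteristic $0$ such that $[K(\mu_n):K]\to\infty$ as $n\to\infty$. Then $K^{\Kum}$ is strongly H-tor-finite if and only if $K^{\cyc}$ is.
\end{theorem}

This statement can be iterated, which gives for instance the following.

\begin{corollary}\label{nested}
Put $R_0=\Q$, and let $R_{r+1}\subset\mathbb R$ be generated by the positive real roots of all positive elements of $R_r$. Then $R_r^{\cyc}$ is strongly H-tor-finite for every $r$.
\end{corollary}

Here $R_1^{\cyc}=\Q^{\Kum}$. So nested real radicals of any fixed depth may be added to the field considered in \cite{LS}.

For fields satisfying (a), Theorem \ref{criterion} gives exact criteria both for H-tor-finiteness and for strong H-tor-finiteness of $K^{\Kum}$. They are congruences for the cyclotomic character of $K$. Two cases are easy to state.

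\begin{theorem}[= Corollary of Theorem \ref{criterion}]\label{MT:exact}
Let $K$ be a subfield of a finite extension of $\Q^{\cyc}$, and consider the condition
\begin{itemize}
\item[{\rm (C1)}] there is no prime $p$ such that $K$ contains the maximal real subfield of $\Q(\mu_{p^\infty})$.
\end{itemize}

\noindent
{\rm (1)} Assume that each finite extension of $K$ contains $\mu_p$ for only finitely many primes $p$. Then $K^{\Kum}$ is H-tor-finite if and only if it is strongly H-tor-finite, if and only if {\rm (C1)} holds.

\noindent
{\rm (2)} Assume that $K\subset\Q^{\cyc}$, and put $\Gamma=\Gal(\Q^{\cyc}/K)\subset\Zh^\times$. Then $K^{\Kum}$ is strongly H-tor-finite if and only if {\rm (C1)} and the following condition hold:
\begin{itemize}
\item[{\rm (D)}] for every odd Dirichlet character $\theta$ of $2$-power order and every integer $c\ge1$, there are only finitely many primes $\ell$ such that $\ell-\theta(\ell)$ divides $c(\gamma-\theta(\gamma))$ in $\Zh\otimes\Z[\theta]$ for all $\gamma\in\Gamma$.
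\end{itemize}
\end{theorem}

By (1), finiteness holds for the cyclotomic $\Z_p$-extension of $\Q$ if and only if $p\ge5$. It even holds for the composite of these fields over all $p\ge 5$. Outside the class (a), we do not obtain a necessary and sufficient condition.

Our last result concerns TKND-AVKF fields, which were introduced in \cite{HMT} as base fields for anabelian geometry. Part (1) contains all three cases of \cite[Theorem 1.3]{MO} and removes the solvability assumption made there.

\begin{theorem}\label{MT:AVKF}
Let $K$ be a subfield of $\Qb$.

\noindent
{\rm (1)} If every $e_v(K)$ is finite, then every subfield of $K^{\Kum}$ is TKND-AVKF.

\noindent
{\rm (2)} If $K$ satisfies {\rm (a)}, then $K^{\Kum}$ is TKND-AVKF if and only if {\rm (C1)} holds.
\end{theorem}

Several ideas below come from earlier work. The comparison of inertia weights with Frobenius weights is the method of Ribet and of \cite{RS}. The use of the relation $g\tau g^{-1}=\tau^{\chi(g)}$ to control eigenvalues is taken from Kubo--Taguchi \cite{KT} and \cite{MO}. The treatment of tame characters, and the passage from characters modulo infinitely many primes to an infinity type, follow Serre \cite{Se2}. For vanishing results over Galois extensions with restricted ramification, see also Ozeki--Taguchi \cite{OT}. What allows us to treat an arbitrary $K$, which need not be Galois over any number field, is to compare the actions of {\it all} inertia groups above $\ell$ on a single vector.

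\vspace{5mm}
\noindent
{\bf Notation:}
$G_K$ is the absolute Galois group of $K$, and $\mu_\infty$ is the group of all roots of unity. We write $\chi\colon G_K\to\Zh^\times$, $\chi_\ell$ and $\bar\chi_\ell$ for the full, the $\ell$-adic and the mod $\ell$ cyclotomic characters. For a finite place $v$ of $\Qb$, $I_v\supset P_v$ are the inertia and wild inertia subgroups of $G_\Q$, so that $e_v(K)=[I_v:I_v\cap G_K]$. Representations and characters are continuous. ``Almost all'' means ``all but finitely many''.

\section{Finiteness of cohomologies under a ramification condition}

In this section we prove Theorems \ref{MT:ram} and \ref{MT:transfer} and Corollary \ref{nested}, and we show that the growth condition is optimal.

\subsection{Some remarks on \'etale cohomology}

\begin{remark}\label{perm}
If $L'/L$ is finite, a smooth proper $L'$-scheme is also a smooth proper $L$-scheme. Its cohomology as an $L$-scheme is induced from the original $G_{L'}$-module, and contains that module as a $G_{L'}$-direct summand. Hence both finiteness properties pass to finite extensions. For the same reason, if $L$ is algebraic over $K$, it suffices to test them on schemes defined over $K$. By base change, they also pass to subfields containing $\mu_\infty$. Finally, $A(\overline L)_{\tor}\simeq H^1_{\aet}(A^\vee_{\overline L},\Q/\Z(1))$ for an abelian variety $A$.
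\end{remark}

Let $X$ be a smooth proper scheme over a field $K$ of characteristic $0$, let $i>0$ be odd, and let $h$ be the $i$-th Betti number. We abbreviate $H^i_{\aet}(X_{\overline K},-)$ to $H^i(-)$ and put
$$
V_\ell:=H^i(\Q_\ell(i))\otimes\Qb_\ell,\qquad W_\ell:=H^i(\F_\ell(i))\otimes\Fb_\ell .
$$
The twist has no effect over fields containing $\mu_\infty$; it only makes the weights below non-negative. By comparison with singular cohomology, for almost all $\ell$ we have
\begin{equation}\label{free}
H^i(\Z_\ell)\simeq\Z_\ell^h,\qquad H^i(\Z_\ell)/\ell\simeq H^i(\F_\ell)\simeq H^i(\Q/\Z)[\ell].
\end{equation}

\begin{lemma}\label{reduce}
Let $L$ be an algebraic extension of $K^{\cyc}$.

\noindent
{\rm (1)} $H^i(\Q/\Z)^{G_L}$ is finite if and only if $V_\ell^{G_L}=0$ for all $\ell$ and $W_\ell^{G_L}=0$ for almost all $\ell$.

\noindent
{\rm (2)} $H^i(\Q/\Z)$ has finitely many elements of degree $\le d$ over $L$ for every $d$ if and only if
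\begin{itemize}
\item[{\rm (A)}] for every $\ell$, no non-zero vector of $V_\ell$ has finite degree over $L$, and
\item[{\rm (B)}] for every $d$ and almost all $\ell$, no non-zero vector of $W_\ell$ has degree $\le d$ over $L$.
\end{itemize}
\end{lemma}

\begin{proof}
The existence of a non-zero vector fixed by a given subgroup is not affected by extension of scalars. If an element of $H^i(\Q/\Z)$ has degree $\le d$, so have its primary components and their multiples. By \eqref{free}, it remains to study $H=H^i(\Q_\ell/\Z_\ell)$ for one $\ell$. This is an extension of a finite group by the quotient of $H^i(\Q_\ell)$ by a lattice. Hence, for an open subgroup $J\subset G_L$, the group $H^J$ is finite if and only if $V_\ell^J=0$. This gives (1). The image of $G_L$ in $\mathrm{Aut}(H)$ is a compact $\ell$-adic Lie group, so it has finitely many open subgroups of index $\le d$. Thus all elements of $H$ of degree $\le d$ lie in a single $H^J$, which gives (2).
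\end{proof}

In the rest of this subsection, $X$ is defined over $\Q$. Let $v\mid\ell$, and let $\omega\colon I_v/P_v\to\Fb_\ell^\times$ be a fundamental character of level $r$ (see \cite[\S1]{Se2}). It has order $\ell^r-1$, and the fundamental characters of level $r$ are the $\omega^{\ell^j}$. For $f\mid r$, the character $\omega^{(\ell^r-1)/(\ell^f-1)}$ is fundamental of level $f$; for $f=1$ it is $\bar\chi_\ell$. We call a character of $I_v$ {\it small} if, for some $r$, it has the form
$$
\omega^{a_0+a_1\ell+\cdots+a_{r-1}\ell^{r-1}},\qquad 0\le a_j\le i .
$$
Here $r$ may be replaced by any multiple. Smallness is preserved by conjugation in $G_\Q$.

There are an integer $t\ge1$ and a finite set $S$ of primes with the following properties. We include in $S$ the primes $\le i+1$ and those for which \eqref{free} fails.
\begin{itemize}
\item[(F1)] For $p\notin S$ and $\ell\ne p$, $V_\ell$ is unramified at $p$. The characteristic polynomial of the arithmetic Frobenius lies in $\Z[T]$, does not depend on $\ell$, and has all its complex roots of absolute value $p^{i/2}$ (\cite[3.3.9]{De}).
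\item[(F2)] For $v\nmid\ell$ and $g\in I_v$, the element $g^t$ is unipotent on $V_\ell$ (\cite[Proposition 6.3.2]{Be}).
\item[(F3)] $V_\ell$ is Hodge--Tate at $\ell$ (\cite{Fa}).
\item[(F4)] For $\ell\notin S$ and $v\mid\ell$, the Jordan--H\"older factors of $W_\ell|_{I_v}$ are small (\cite[Theorem 1.2]{Ca}).
\end{itemize}
For $\ell\notin S$, (F1) and (F2) give the corresponding statements for $W_\ell$ by reduction.

\begin{lemma}\label{digits}
Let $\ell\notin S$ and $v\mid\ell$, and let $n\ge1$ satisfy $ni<\ell-1$.

\noindent
{\rm (1)} If $\psi,\psi'$ are small and $\psi^n=\psi'^n$, then $\psi=\psi'$.

\noindent
{\rm (2)} A small character $\psi$ with $\psi^{\ell^f}=\psi$ can be written as above with $r=f$.

\noindent
{\rm (3)} A line in $W_\ell$ which is stable under a subgroup of index $n$ of $I_v$ is stable under $I_v$.
\end{lemma}

\begin{proof}
(1) Write both characters with the same $\omega$, with digits $a_j$ and $a_j'$, and put $a=\sum_j(a_j-a_j')\ell^j$. Then $\ell^r-1$ divides $na$, while $|na|\le ni(\ell^r-1)/(\ell-1)<\ell^r-1$. So $a=0$. Since $|a_j-a_j'|<\ell$, we get $a_j=a_j'$ for all $j$.

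(2) Take $r$ divisible by $f$. The digits of $\psi^{\ell^f}$ are those of $\psi$ shifted cyclically by $f$. By the proof of (1), they have period $f$.

(3) The $P_v$-orbit of the line has cardinality a power of $\ell$ and at most $n<\ell$. So $P_v$ preserves the line, and acts trivially on it. Since $I_v/P_v$ is abelian, $g^n$ preserves the line for all $g\in I_v$. The action of $I_v$ on $W_\ell^{P_v}$ is diagonalizable, so a generator of the line is a sum of eigenvectors for distinct small characters. These characters have the same $n$-th power, and by (1) there is only one.
\end{proof}

\begin{lemma}\label{odd}
{\rm (1)} Let $\ell$ be a prime and $b\in\Z$. If $x\in V_\ell$ and, for every $v\mid\ell$, an open subgroup of $I_v$ acts on $x$ by $\chi_\ell^b$, then $x=0$.

\noindent
{\rm (2)} The following holds for almost all $\ell$. If $0\le b\le i$, $x\in W_\ell$, and $I_v$ acts on $x$ by $\bar\chi_\ell^b$ for every $v\mid\ell$, then $x=0$.
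\end{lemma}

\begin{proof}
In both cases the vectors in question form a $G_\Q$-stable subspace $U$. Suppose that $s=\dim U>0$, and let $\epsilon$ be the character $\det U$ twisted by the $(-bs)$-th power of the cyclotomic character. By (F2), $\epsilon^t$ is unramified outside $\ell$. On the inertia group at $\ell$, it has finite order in case (1) and is trivial in case (2). By the Kronecker--Weber theorem, $\epsilon^t$ has finite order in case (1) and is trivial in case (2).

Take $p\notin S$ with $p\neq\ell$; in case (2) we fix $p$ first. The determinant of Frobenius at $p$ on $U$ is given by a product $\alpha$ of $s$ roots of the polynomial in (F1). Since $i$ is odd, $|\alpha|=p^{si/2}\ne p^{bs}$. This is a contradiction in case (1). In case (2), $\ell$ divides the norm of one of the finitely many non-zero algebraic integers $\alpha^t-p^{bst}$, so $\ell$ is bounded.
\end{proof}

\subsection{From Kummer extensions to cyclotomic extensions}

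For $g\in G_K$ and $\tau\in G_{K^{\cyc}}$ we have
\begin{equation}\label{conj}
g\tau g^{-1}\tau^{-\chi(g)}\in G_{K^{\Kum}} .
\end{equation}
Indeed, if a power of $\alpha$ lies in $K^\times$, then both $g\tau g^{-1}$ and $\tau^{\chi(g)}$ multiply $\alpha$ by $(\tau\alpha/\alpha)^{\chi(g)}$.

\begin{lemma}\label{span}
Let $L/K$ be a Galois extension, and $W$ a representation of $G_K$ of dimension $\le h$ with a non-zero vector of degree $\le d$ over $L$. Put $D=(d^h)!$. Then $W$ has an irreducible subrepresentation $(\rho,U)$ such that $\rho(G_L)$ has order $\le d^h$. Moreover, $\rho(g)^{D^2}$ depends only on the image of $g$ in $\Gal(L/K)$.
\end{lemma}

\begin{proof}
The vectors of degree $\le d$ over $L$ span a $G_K$-stable subspace. It has a basis of at most $h$ such vectors, so $G_L$ acts on it through a group of order $\le d^h$. Let $U$ be an irreducible subrepresentation of it, and put $\Delta=\rho(G_L)$. Let $y\in\rho(G_K)$ and $\delta\in\Delta$. Then $y^D$ centralizes $\Delta$, and $(y\delta)^D=y^D\delta'$ with $\delta'\in\Delta$. Hence $(y\delta)^{D^2}=y^{D^2}$.
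\end{proof}

\begin{proposition}\label{transfer}
Let $K$ be as in Theorem \ref{MT:transfer}, and let $h,d\ge1$. There is an integer $d'$, depending only on $K$, $h$ and $d$, with the following property. If a representation of $G_K$ of dimension $\le h$ over $\Qb_\ell$ or $\Fb_\ell$ has a non-zero vector of degree $\le d$ over $K^{\Kum}$, then it has one of degree $\le d'$ over $K^{\cyc}$.
\end{proposition}

\begin{proof}
Let $n_0$ be the least common multiple of the finitely many $n$ with $[K(\mu_n):K]\le h$. Take $(\rho,U)$ from Lemma \ref{span} with $L=K^{\Kum}$. Let $\tau\in G_{K^{\cyc}}$, and let $\alpha$ be an eigenvalue of $y=\rho(\tau)^{D^2}$. By \eqref{conj}, $y^{\chi(g)}$ is conjugate to $y$ for all $g\in G_K$. So $\alpha^{\chi(g)}$ takes at most $h$ values. If the procyclic group generated by $\alpha$ has a quotient of order $n$, it follows that $[K(\mu_n):K]\le h$. Hence $\alpha^{n_0}=1$, and all eigenvalues of $\rho(\tau)$ are $(D^2n_0)$-th roots of unity.

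We conclude by Burnside's trace argument. Let $U'\subset U$ be irreducible under $G_{K^{\cyc}}$, and let $\mathcal N$ be the image of this group in $GL(U')$. Then $\mathcal N$ contains a basis $y_1,y_2,\dots$ of $\mathrm{End}(U')$. An element $y\in\mathcal N$ is determined by the at most $h^2$ traces $\mathrm{Tr}(yy_j)$, and each of them takes at most $(D^2n_0)^h$ values. So $|\mathcal N|\le d':=(D^2n_0)^{h^3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:transfer}]
By Remark \ref{perm}, only the ``if'' part needs a proof, and we may assume that $X$ is defined over $K$. By Proposition \ref{transfer}, conditions (A) and (B) of Lemma \ref{reduce} for $K^{\cyc}$ imply the same conditions for $K^{\Kum}$.
\end{proof}

\subsection{Proof of Theorem \ref{MT:ram}}

\begin{proposition}\label{cyc}
Let $X$ be defined over $\Q$, and let $K$ be any subfield of $\Qb$.

\noindent
{\rm (1)} If $e_v(K)$ is finite for every $v\mid\ell$, then no non-zero vector of $V_\ell$ has finite degree over $K^{\cyc}$.

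\noindent
{\rm (2)} For every $d$ there is a constant $C$, depending only on $X$, $i$ and $d$, such that for $\ell>C\varepsilon_\ell(K)$ no non-zero vector of $W_\ell$ has degree $\le d$ over $K^{\cyc}$.
\end{proposition}

\begin{proof}
Suppose that such a vector exists, and take $(\rho,U)$ from Lemma \ref{span} with $L=K^{\cyc}$. For $g\in G_K$, the operator $\rho(g)^{D^2}$ depends only on $\chi(g)$. So it is unchanged when $g$ is conjugated in $G_K$, and by Schur's lemma it is a scalar. We write
\begin{equation}\label{scalar}
\rho(g)^{D^2}=\xi(\chi(g))\qquad(g\in G_K).
\end{equation}

(1) The image of $G_K$ in $PGL(U)$ is a compact $\ell$-adic Lie group of finite exponent, hence finite. After a finite extension of $K$, we may assume that $G_K$ acts on $U$ by a character with torsion-free image. This character is trivial on $G_{K^{\cyc}}$, so it equals $\xi_1\circ\chi$ for a character $\xi_1$ of $\chi(G_K)$. For every $v\mid\ell$, the group $\chi(I_v\cap G_K)$ is open in the factor $\Z_\ell^\times$ of $\Zh^\times$. Near $1\in\Z_\ell^\times$ we have $\xi_1(u)=\exp(b\log u)$ for some $b\in\Qb_\ell$. Thus an open subgroup of each $I_v$ acts on $U$ by $\chi_\ell^b$, with $b$ independent of $v$. By (F3) this character is Hodge--Tate, which forces $b\in\Z$ (\cite[\S3.3]{Ta}). This contradicts Lemma \ref{odd} (1).

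(2) Choose $C>D^2i+1$ larger than all primes of $S$ and all exceptional primes of Lemma \ref{odd} (2). Fix a non-zero $x\in U$.

{\bf STEP 1.} Let $v\mid\ell$. Since $e_v(K)<\ell$, we have $P_v\subset G_K$. For $g\in P_v$, the operator $\rho(g)$ has $\ell$-power order, and its $D^2$-th power is scalar. As $\ell>D^2$, we get $\rho(g)=1$. Hence $x\in W_\ell^{P_v}$, and $x$ is a sum of non-zero $I_v$-eigenvectors for distinct small characters. Let $\Psi_v$ be the set of these characters.

Let $n$ be a multiple of $e_v(K)$. The subgroup $I_v\cap G_K$ contains $P_v$, so it is normal in $I_v$ and contains all $n$-th powers. Applying \eqref{scalar} to $g^n$, we find
\begin{equation}\label{psi}
\psi(g)^{nD^2}=\xi(\chi(g)^n)\qquad(g\in I_v,\ \psi\in\Psi_v).
\end{equation}

{\bf STEP 2.} Fix $v$ and $\psi\in\Psi_v$. Let $\sigma\in G_\Q$, $w=\sigma v$ and $\psi'\in\Psi_w$, and put $n=\mathrm{lcm}(e_v(K),e_w(K))$. By \eqref{psi} for $v$ and for $w$, the small characters $\psi$ and $g\mapsto\psi'(\sigma g\sigma^{-1})$ of $I_v$ have the same $nD^2$-th power. Since $nD^2i<\ell-1$, Lemma \ref{digits} (1) gives
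\begin{equation}\label{same}
\psi'(\sigma g\sigma^{-1})=\psi(g)\qquad(g\in I_v).
\end{equation}
Take first for $\sigma$ a Frobenius element at $v$, and $\psi'=\psi$. Then $\psi^\ell=\psi$, so $\psi=\bar\chi_\ell^b$ with $0\le b\le i$ by Lemma \ref{digits} (2). Now \eqref{same} for arbitrary $\sigma$ shows that $\Psi_w=\{\bar\chi_\ell^b\}$ for every $w\mid\ell$. This contradicts Lemma \ref{odd} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:ram}]
By Proposition \ref{cyc}, Lemma \ref{reduce} and Remark \ref{perm}, the field $L=K_0^{\cyc}$ is strongly H-tor-finite.

The field $K^{\cyc}$ is finitely generated over $L$. A smooth proper $K^{\cyc}$-scheme spreads out to a smooth proper scheme over a smooth connected $L$-variety $B$ with function field $K^{\cyc}$. The group $G_{K^{\cyc}}$ acts on its cohomology through the surjection onto $\pi_1(B)$. By smooth and proper base change, this cohomology is identified with that of the geometric fibre at a closed point $b$, on which $G_{L(b)}$ acts through $\pi_1(B)$. So classes of degree $\le d$ over $K^{\cyc}$ become classes of degree $\le d$ over the finite extension $L(b)$ of $L$. Hence $K^{\cyc}$ is strongly H-tor-finite.

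For $v\mid\ell$ we have $[K_0(\mu_{\ell^a}):K_0]\ge\ell^{a-1}(\ell-1)/e_v(K_0)$. Therefore $[K_0(\mu_n):K_0]$ tends to infinity along prime powers, and hence along all $n$. The same holds for $K$, because $K\cap\Qb$ is finite over $K_0$. Theorem \ref{MT:transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nested}]
The case $r=0$ follows from Theorem \ref{MT:ram}, and $R_{r+1}^{\cyc}=R_r^{\Kum}$. By Theorem \ref{MT:transfer}, it suffices to show that $[R_r(\mu_n):R_r]\to\infty$ for each $r$.

Let $g\in G_{R_r}$ and $\gamma=\chi(g)$. Let $\iota$ be complex conjugation and put $\tau=g\iota g^{-1}\iota$, so that $\chi(\tau)=1$. If $\alpha$ is a positive real root of an element of $R_r$ and $g\alpha=\zeta\alpha$, then $\tau\alpha=\zeta^2\alpha$ and $g^2\alpha=\zeta^{1+\gamma}\alpha$. Note that $(1+\gamma)/2\in\Zh$. The element $\tau^{-(1+\gamma)/2}g^2$ fixes $R_{r+1}$ and has cyclotomic character $\gamma^2$. By induction, $\chi(G_{R_r})\supset(\Zh^\times)^{2^r}$. For a prime power $n$, the image of this group in $(\Z/n\Z)^\times$ has index $\le4^r$, and the claim follows.
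\end{proof}

\subsection{Optimality of the growth condition}\label{opt}

Let $E$ be the elliptic curve $y^2=x^3-x$, with its standard complex multiplication by $F=\Q(\sqrt{-1})$. A prime $\ell\equiv1\pmod4$ splits as $\lambda\bar\lambda$ in $F$. Let $\psi_\lambda\colon G_F\to\F_\ell^\times$ give the action on $E[\lambda]$. Then $\psi_\lambda$ is unramified outside $2\lambda$, and $\psi_\lambda\psi_{\bar\lambda}=\bar\chi_\ell$. Since $E$ has potentially good reduction, one open subgroup of the inertia group at $2$ is killed by all the $\psi_\lambda$.

\begin{proposition}\label{sharp}
Let $\delta>0$. For each of the following conditions there is a field $K\subset\Qb$ satisfying it, with all $e_v(K)$ finite, such that neither $K^{\cyc}$ nor $K^{\Kum}$ is H-tor-finite.

\noindent
{\rm (1)} $K/\Q$ is Galois, and $e_v(K)\le\delta\ell$ for almost all $\ell$ and all $v\mid\ell$.

\noindent
{\rm (2)} $\sup_{v\mid\ell}e_v(K)=O(\ell^{1/2+\delta})$.
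\end{proposition}

\begin{proof}
It suffices to treat $K^{\cyc}$.

(1) Take an odd integer $c>1/\delta$. Let $K/F$ be cut out by the characters $\psi_\lambda^c$, for all $\lambda$ above the primes $\ell\equiv1\pmod{4c}$. Then $K/\Q$ is Galois. Its ramification index at such an $\ell$ divides $(\ell-1)/c$, and the other odd primes are unramified. The character $\psi_\lambda^c$ occurs in $E[\ell]^{\otimes c}\subset H^c_{\aet}(E^c_{\Qb},\F_\ell(c))$. Now apply Lemma \ref{reduce} (1).

(2) We may assume $\delta<1/2$. Let $x$ be large. By the Bombieri--Vinogradov theorem, there is a prime $q\in[x^{1/2-\delta},2x^{1/2-\delta}]$ such that $(x/2,x]$ contains $\gg x/(q\log x)$ primes $\ell\equiv1\pmod{4q}$. At most $x/q^2$ of them satisfy $q^2\mid\ell-1$. So there are infinitely many $\ell\equiv1\pmod 4$ with $\ell-1=ab$, where $a$ and $b$ are coprime and both $O(\ell^{1/2+\delta})$.

For each of them choose $\lambda\mid\ell$, and let $K/F$ be cut out by all the $\psi_\lambda^a$ and $\psi_{\bar\lambda}^b$. The ramification indices above $\lambda$ divide $b$, and those above $\bar\lambda$ divide $a$. On $G_{K^{\cyc}}$ we have $\psi_\lambda^a=1$ and $\psi_\lambda^b=\psi_{\bar\lambda}^{-b}=1$. Hence $E[\lambda]\subset E(K^{\cyc})$.
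\end{proof}

\section{An exact criterion for subfields of finite extensions of $\Q^{\cyc}$}

Throughout this section, $K$ is a subfield of a finite extension of $\Q^{\cyc}$, and $M=K^{\Kum}$. We choose a number field $k\subset K$ with $K^{\cyc}=k^{\cyc}$. Then $K/k$ is Galois, so $M/k$ is Galois, and $\Gal(M/k)$ is metabelian.

\subsection{Statement of the criterion}

Let $F$ be a finite Galois extension of $\Q$ with group $G$, and put $N=\sum_{x\in G}x$. Elements of $G_\Q$ multiply elements of $\Zh[G]$ through their images in $G$. The residue characteristic of a prime $\lambda$ of $F$ is always denoted by $\ell$. If $\lambda$ is unramified over $\Q$, with Frobenius $\phi\in G$, we write
$$
y\equiv_\lambda y'\quad\Longleftrightarrow\quad y-y'\in(\ell-\phi)\Zh[G].
$$
If $F$ is a CM field, complex conjugation $\iota$ is central in $G$. In this case we say that $n\in\Z[G]$ has {\it weight $w$} if $(1+\iota)n=wN$. A {\it CM-type} is an element $\Phi$ of weight $1$ with coefficients in $\{0,1\}$.

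Condition (C1) says that $\chi_p(G_K)\not\subset\{\pm1\}$ for every prime $p$. We consider two more conditions.
\begin{itemize}
\item[(C2)] For every Galois CM field $F$, every CM-type $\Phi$ and every integer $c\ge1$, only finitely many $\lambda$ satisfy
$$
c(1-\iota)\Phi\,(g-\chi(g))\equiv_\lambda0\quad\text{for all }g\in G_K .
$$
\item[(C3)] For every Galois CM field $F$ and every $n\in\Z[G]$ of odd weight, only finitely many $\lambda$ admit a character $\nu\colon G_\Q\to\Fb_\ell^\times$ and integers $b_g$ such that, for all $g\in G_K$,
$$
n(g-\chi(g))\equiv_\lambda b_gN\qquad\text{and}\qquad\bar\chi_\ell^{\,b_g}=\nu^{\chi(g)-1}\ \text{ on }G_{KF}.
$$
\end{itemize}

\begin{theorem}\label{criterion}
{\rm (1)} Let $p$ be a prime. If $\chi_p(G_K)\not\subset\{\pm1\}$, then for all $X$ and odd $i$, no non-zero vector of $V_p$ has finite degree over $M$. If $\chi_p(G_K)\subset\{\pm1\}$, then all $p$-power torsion points of some non-zero CM abelian variety are rational over one finite extension of $M$.

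\noindent
{\rm (2)} $M$ is strongly H-tor-finite if and only if {\rm (C1)} and {\rm (C2)} hold. Otherwise, some CM abelian variety has infinitely many torsion points of bounded degree over $M$.

\noindent
{\rm (3)} $M$ is H-tor-finite if and only if {\rm (C1)} and {\rm (C3)} hold.
\end{theorem}

\subsection{Some remarks on class field theory and Kummer theory}

Let $F/\Q$ be finite Galois with group $G$. We normalize the reciprocity map $\rec$ so that uniformizers go to arithmetic Frobenius elements. For $y=\sum_x y_xx$, put $u^y=\prod_x x(u)^{y_x}$. For $u\in(\cO_F\otimes\Z_\ell)^\times$ we have $\chi(\rec\,u)=u^{-N}\in\Z_\ell^\times\subset\Zh^\times$.

Let $\lambda$ be unramified, and fix an embedding $\cO_F/\lambda\subset\Fb_\ell$. The map $y\mapsto(u\mapsto u^y\bmod\lambda)$ induces an isomorphism
$$
\Zh[G]/(\ell-\phi)\Zh[G]\simeq\mathrm{Hom}((\cO_F/\ell)^\times,\Fb_\ell^\times).
$$
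Indeed, if $\phi$ has order $f$, the coset $\langle\phi\rangle x$ contributes a cyclic group of order $\ell^f-1$ on the left, which maps onto the character group of $(\cO_F/x^{-1}\lambda)^\times$. We say that a character $\psi\colon G_F\to\Fb_\ell^\times$ has {\it type} $y$ if $\psi(\rec\,u)=u^{-y}\bmod\lambda$ on $(\cO_F\otimes\Z_\ell)^\times$. The type is well defined up to $\equiv_\lambda$, and it vanishes exactly when $\psi$ is unramified above $\ell$. The character $\bar\chi_\ell$ has type $N$. For $g\in G_\Q$ we put
$$
\psi^{g-\chi(g)}(\tau):=\psi(g\tau g^{-1})\,\psi(\tau)^{-\chi(g)}.
$$
If $\psi$ has type $y$, this character has type $y(g-\chi(g))$.

If $F'\supset F$ is also Galois over $\Q$, we identify $y$, viewed as a function on $G$, with its pullback to $\Gal(F'/\Q)$. This respects $N$, multiplication by elements of $G_\Q$, and types under restriction to $G_{F'}$. If $\ell$ is unramified in $F'$, a congruence $y\equiv_\lambda0$ holds over $F$ if and only if it holds over $F'$, because the norm is surjective on the units above $\ell$.

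\begin{lemma}\label{CM}
Let $F$ be a Galois CM field and $\Phi$ a CM-type. There are a finite Galois extension $F'/\Q$ containing $F$ and an abelian variety $A$ over $F'$ with complex multiplication by $\cO_F$, with the following property. For every prime $\lambda$ of $F$, the character $G_{F'}\to\cO_{F,\lambda}^\times$ giving the action on $A[\lambda^\infty]$ is unramified outside $\ell$, and sends $\rec\,u$ to $u^{-\Phi}$ for $u\in(\cO_{F'}\otimes\Z_\ell)^\times$.
\end{lemma}

\begin{proof}
Take $A$ with complex multiplication by $\cO_F$, of type $\{x^{-1}\mid\Phi_x=1\}$ in the usual sense. Take $F'$ so large that $A$ and its endomorphisms are defined over $F'$ and $A$ has good reduction everywhere. The assertion is then the main theorem of complex multiplication in the form of \cite[\S7, Theorems 10 and 11]{ST}.
\end{proof}

We identify $\Fb_\ell^\times$ with a subgroup of $\mu_\infty$. Let $K'/K$ be a finite Galois extension with group $Q$. We call a character $\beta\colon G_{K'}\to\mu_\infty$ of finite order {\it equivariant} if $\beta^{g-\chi(g)}=1$ for all $g\in G_K$.

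\begin{lemma}\label{descent}
There is a homomorphism $o$ from the group of equivariant characters to $H^2(Q,\mu_\infty(K'))$ such that $o(\beta)=0$ implies that $\beta$ is trivial on $G_{K'M}$. In particular, $\beta^{|Q|}$ is always trivial on $G_{K'M}$.
\end{lemma}

\begin{proof}
Taking $g\in G_{K'}$, we see that $\beta$ has values in $K'$. So $\beta$ is a cocycle for the Galois action on $\mu_\infty$, and its class is $Q$-invariant. Let $o(\beta)$ be its image in the exact sequence
$$
H^1(K,\mu_\infty)\to H^1(K',\mu_\infty)^Q\to H^2(Q,\mu_\infty(K')).
$$
By Kummer theory, $H^1(K,\mu_\infty)=K^\times\otimes\Q/\Z$ restricts to zero in $H^1(K'M,\mu_\infty)=\mathrm{Hom}(G_{K'M},\mu_\infty)$.
\end{proof}

\subsection{From cohomology classes to CM-types}

In this subsection $X$ is defined over $\Q$, and $D=(d^h)!$.

\begin{lemma}\label{line}
Suppose that $V_\ell$ or $W_\ell$ has a non-zero vector of degree $\le d$ over $M$. Then it contains a line $\Lambda$ whose stabilizer in $G_\Q$ has index bounded in terms of $k$, $h$ and $d$, with the following property. Let $F\supset k$ be a finite Galois extension of $\Q$ such that $G_F$ preserves $\Lambda$, and let $\psi$ be the character of $G_F$ on $\Lambda$. Then $\psi^D$ is trivial on $G_{FM}$, and $\psi^{D(g-\chi(g))}$ is trivial on $G_{F^{\cyc}}$ for all $g\in G_K$.
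\end{lemma}

\begin{proof}
Apply Lemma \ref{span} to $M/k$. The centralizer of $\rho(G_M)$ in $\rho(G_k)$ is solvable and has index $\le D$. By Mal'cev's theorem \cite[Theorem 3.6]{We}, a solvable linear group of degree $\le h$ over an algebraically closed field has a triangularizable subgroup of index bounded in terms of $h$. This gives a line $\Lambda\subset U$. The first assertion on $\psi$ holds because $|\rho(G_M)|\le d^h$. The second follows from the first and \eqref{conj}.
\end{proof}

\begin{proposition}\label{type}
Suppose that, for infinitely many $\ell$, the space $W_\ell$ has a non-zero vector of degree $\le d$ over $M$. Then there are a finite Galois extension $F/\Q$ containing $k$, a Galois CM subfield $F_0$, an element $n\in\Z[\Gal(F_0/\Q)]$ of weight $i$, and infinitely many primes $\lambda$ of $F$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] $G_F$ acts on a line of $W_\ell$ by a character $\psi$ of type $n$, and $\psi^D$ is trivial on $G_{FM}$.
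\item[{\rm (ii)}] For each $g\in G_K$ there is an integer $b_g$ with $Dn(g-\chi(g))\equiv_\lambda b_gN$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf STEP 1.} Take the lines of Lemma \ref{line}. For large $\ell$, the stabilizer of the line contains every $I_v$ with $v\mid\ell$, by Lemma \ref{digits} (3). So its fixed field has bounded degree and is unramified outside $S$. By Hermite's theorem, all these fields lie in one number field $F$. We take $F$ totally imaginary, Galois over $\Q$ with group $G$, and containing $k$. Let $\psi$ be the character of $G_F$ on the line. Choose a place of $\Qb$ above $\ell$, identify its residue field with $\Fb_\ell$, and let $\lambda$ be the prime of $F$ below it.

{\bf STEP 2.} Let $\ell$ be unramified in $F$, with residue degree $f$. For $v\mid\ell$, the character $\psi|_{I_v}$ is small and equal to its $\ell^f$-th power. So it can be written with $r=f$, by Lemma \ref{digits} (2). Under $\rec$, the fundamental characters of level $f$ at $v$ become the characters $u\mapsto x(u)^{-1}\bmod\lambda$, where $x$ runs through the elements of $G$ taking $v|_F$ to $\lambda$ (\cite[\S1.5]{Se2}). Hence $\psi$ has a type $n\in\Z[G]$ with coefficients in $[0,i]$. Passing to an infinite subset of the primes, we may assume that $n$ is independent of $\ell$.

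{\bf STEP 3.} We determine the weight of $n$. Let $p\notin S$ split completely in $F$, let $\mathfrak p\mid p$, and write $\mathfrak p^s=(\alpha)$ with $s\ge1$. By (F2), $\psi^t$ is unramified outside $\ell$. So for $\ell\ne p$ the reciprocity law gives
$$
\alpha^{tn}\bmod\lambda=\psi(\mathrm{Frob}_{\mathfrak p})^{st}.
$$
Here $\psi(\mathrm{Frob}_{\mathfrak p})$ is the reduction of a root $\pi$ of the polynomial in (F1). One root $\pi$ occurs for infinitely many $\ell$, and therefore $\alpha^{tn}=\pi^{st}$. It follows that $\alpha^{t(1+\iota)n}=p^{sti}$ for every complex conjugation $\iota\in G$. Comparing prime factorizations, we get $(1+\iota)n=iN$.

Thus $n$ is invariant under the normal subgroup $G_0$ generated by the products of two complex conjugations. As $i$ is odd, $\iota n\ne n$, so $\iota\notin G_0$. Hence the fixed field $F_0$ of $G_0$ is a Galois CM field, and $n$ comes from an element of weight $i$ over $F_0$.

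Finally, $\psi^{D(g-\chi(g))}$ factors through $\chi$ by Lemma \ref{line}, so its type is a multiple of $N$. This is (ii).
\end{proof}

The next lemma solves the congruences. We write $C_e$ for the $e$-th cyclotomic polynomial, $\Z[\zeta]=\Z[T]/(C_e)$ and $\Zh[\zeta]=\Zh\otimes\Z[\zeta]$. Given $\phi\in G$ of order $f$ and $e\mid f$, let $Y_e\subset\Z[G]$ be the kernel of left multiplication by $C_e(\phi)$. Since $\Z[G]$ is free over $\Z[T]/(T^f-1)$, the module $Y_e$ is free over $\Z[\zeta]$, with $\zeta$ acting as $\phi$. The right action of $G$ on $Y_e$ is $\Z[\zeta]$-linear.

\begin{lemma}\label{sign}
Let $F$ be a Galois CM field, and let $m\in\Z[G]$ have odd coefficients and satisfy $\iota m=-m$. Let $c\ge1$, and let $\mathcal L$ be an infinite set of primes with the same Frobenius $\phi$, such that $cm(g-\chi(g))\equiv_\lambda0$ for all $g\in G_K$ and $\lambda\in\mathcal L$.

\noindent
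{\rm (1)} There are $e\in\{1,2,4,8,\dots\}$, a non-zero $y\in Y_e$ with $\iota y=-y$, a character $\eta\colon G_K\to\{\pm\zeta^j\}$ and an integer $c'\ge1$ such that
\begin{equation}\label{eta}
yg=\eta(g)y,\qquad c'(\eta(g)-\chi(g))\in(\ell-\zeta)\Zh[\zeta]\qquad(g\in G_K,\ \lambda\in\mathcal L).
\end{equation}

\noindent
{\rm (2)} Condition {\rm (C2)} fails.
\end{lemma}

\begin{proof}
Call $y\in\Z[G]$ {\it good} if, for some $c\ge1$, we have $cy(g-\chi(g))\equiv_\lambda0$ for all $g\in G_K$ and $\lambda\in\mathcal L$. The good elements form a left $\Z[\phi]$-module.

{\bf STEP 1.} We show that a non-zero $y\in Y_e$ is good if and only if \eqref{eta} holds for some $\eta$ and $c'$. The ``if'' part is clear. Conversely, write $cy(g-\chi(g))=(\ell-\phi)z$. Multiplication by $\ell-\phi$ is injective on $\Zh[G]$, so $z\in Y_e\otimes\Zh$. Thus $c\,(yg)\wedge y\in\bigwedge^2_{\Z[\zeta]}Y_e$ is divisible by $\ell-\zeta$ for infinitely many $\ell$, and hence is zero. So $yg=\eta(g)y$ with $\eta(g)\in\Q(\zeta)$. This is a root of unity, since $G$ is finite. The second relation in \eqref{eta} holds with $c'$ equal to $c$ times the absolute norm of a non-zero coordinate of $y$.

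{\bf STEP 2.} From now on, $e$ runs through the divisors of $2^a$, the $2$-part of $f$. Let $m_e\in Y_e$ be the result of applying $(T^f-1)/C_e(T)$, at $T=\phi$, to $m$. It is good. Let $Z_e$ be the union of the cosets $\langle\phi\rangle x$ on which $m_e$ is not identically zero. We claim that the sets $Z_e$ cover $G$.

Write the part of $m$ supported on $\langle\phi\rangle x$ as $P(\phi)x$ with $\deg P<f$. If all $m_e$ vanish on this coset, then $T^{2^a}-1$ divides $P$. But $P\equiv(T^f-1)/(T-1)\pmod2$, and this polynomial has a zero of order exactly $2^a-1$ at $1\in\F_2$. The claim follows. In particular some $m_e$ is non-zero, which proves (1).

{\bf STEP 3.} Suppose that $m_e\ne0$. For $x\in Z_e$, the coefficient of $x$ in $um_e$ is a non-zero linear form in $u\in\Z[\phi]$. So we can choose $y_e=um_e$ with support exactly $Z_e$. By STEP 1 it satisfies relations of the form
$$
y_eg=\pm\phi^jy_e\ \ (g\in G_K),\qquad\iota y_e=-y_e,\qquad
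\phi y_e=y_e\ \ (e=1),\qquad\phi^{e/2}y_e=-y_e\ \ (e>1).
$$
The last two express that $y_e\in Y_e$. All these relations only permute coefficients and change their signs. So they remain true when each coefficient is replaced by its sign. They also show that each $Z_e$ is stable under $\phi$ and $\iota$ on the left and under $G_K$ on the right. Hence they remain true when, in addition, the coefficients on $\bigcup_{e'<e}Z_{e'}$ are replaced by $0$.

The resulting elements are good by STEP 1. Their sum has all coefficients $\pm1$ and is negated by $\iota$. So it equals $(1-\iota)\Phi$ for a CM-type $\Phi$, and (C2) fails.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

By Remark \ref{perm}, we may assume in the finiteness assertions that $X$ is defined over $\Q$.

\begin{proof}[Proof of Theorem \ref{criterion} {\rm (1)}]
Suppose that $V_p$ has a non-zero vector of finite degree over $M$. Take $F$ and $\psi$ as in Lemma \ref{line}, and embed $F$ in $\Qb_p$. The character $\psi$ is Hodge--Tate at the places above $p$. By Tate's theorem \cite[Chapter III, \S1.2 and Appendix]{Se1}, it is locally algebraic: there is $n\in\Z[G]$ with $\psi(\rec\,u)=u^{-n}$ for $u\in(\cO_F\otimes\Z_p)^\times$ near $1$. By Lemma \ref{odd} (1), $n\notin\Z N$.

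For $g\in G_K$, the character $\psi^{D(g-\chi(g))}$ kills $\rec\,u$ whenever $u^N=1$. Taking logarithms, and using the linear independence of the embeddings of $F$, we get $n(g-\chi_p(g))\in\Z_pN$. So the non-zero class of $n$ in the lattice $\Z[G]/\Z N$ is an eigenvector of $g$ with eigenvalue $\chi_p(g)$. This eigenvalue is then rational and of finite order. Hence $\chi_p(g)=\pm1$.

Conversely, assume that $\chi_p(G_K)\subset\{\pm1\}$. Let $F=\Q(\mu_{2p})$, let $\lambda$ be its unique prime above $p$, and let $\Phi$ be any CM-type. Take $F'$ and $A$ from Lemma \ref{CM}. Let $\Psi$ be the character on $A[p^\infty]$, and $h'$ the class number of $F'$. An element $g\in G_K$ acts on $F$ as $1$ or $\iota$ according to the sign $\chi_p(g)$. So $m=2\Phi-N$ satisfies $mg=\chi_p(g)m$.

The character $\beta_0=(\Psi^2\chi_p^{-1})^{p-1}$ has pro-$p$ image and sends $\rec\,u$ to $u^{-(p-1)m}$. Hence $\beta_0^{g-\chi(g)}$ is everywhere unramified, and its $h'$-th power is trivial. So the composite of $\beta_0^{h'}$ with any character of finite order is equivariant on $G_{KF'}$. By Lemma \ref{descent}, $\beta_0^{h'[KF':K]}$ is trivial on $G_{F'M}$. Therefore $\Psi(G_{F'M})$ is finite.
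\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion} {\rm (2)}]
By (1) we may assume (C1), and then condition (A) of Lemma \ref{reduce} holds for $M$.

Suppose that (B) fails. We multiply the congruence of Proposition \ref{type} (ii), read over $F_0$, by the central element $1-\iota$. This gives $Dm(g-\chi(g))\equiv_\lambda0$, where $m=(1-\iota)n=2n-iN$ has odd coefficients. Infinitely many of the primes $\lambda$ have the same Frobenius, so (C2) fails by Lemma \ref{sign}.

Conversely, suppose that (C2) fails for $F$, $\Phi$ and $c$. Take $F'$ and $A$ from Lemma \ref{CM}, and let $h'$ be the class number of $F'$. Let $\lambda$ satisfy the congruence, with $\ell$ unramified in $F'$, and let $\psi_\lambda$ be the character on $A[\lambda]$. Then $\beta_0=\psi_\lambda^2\bar\chi_\ell^{-1}$ has type $(1-\iota)\Phi$. So $\beta_0^{c(g-\chi(g))}$ is everywhere unramified, and $\beta_0^{ch'}$ is equivariant on $G_{KF'}$. By Lemma \ref{descent}, the order of $\psi_\lambda$ on $G_{F'M}$ divides $2ch'[KF':K]$. Thus the points of these infinitely many groups $A[\lambda]$ have bounded degree over $M$.
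\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion} {\rm (3)}]
By (1) we may again assume (C1). Since $\{\pm1\}$ is the torsion subgroup of $\Z_2^\times$, the group $\chi_2(G_K)$ is then infinite.

{\bf STEP 1.} Suppose that (C3) fails for $F$ and $n$. Choose $s$ such that $n+sN$ has non-negative coefficients. By subtracting CM-types one at a time, we write $n+sN=\Phi_1+\dots+\Phi_r$. Here $r$ is the weight of $n+sN$, so it is odd. Lemma \ref{CM} gives abelian varieties $A_1,\dots,A_r$ over a common field $F'$. Let $\psi_\lambda$ be the product of $\bar\chi_\ell^{-s}$ and the characters on the $A_j[\lambda]$. It has type $n$ and is unramified outside $\ell$. With $B=\prod_jA_j^\vee$, the K\"unneth formula shows that, for every $c\geq 1$, the character $\psi_\lambda^c$ is a subrepresentation of a Tate twist of $H^{rc}_{\aet}(B^c_{\Qb},\F_\ell)\otimes\Fb_\ell$.

Let $K'$ be the composite of $K$ and the Hilbert class field of $F'$, and put $Q=\Gal(K'/K)$. Consider the infinitely many $\lambda$ provided by the failure of (C3), with $\ell$ unramified in $F'$. The character $\psi_\lambda^{g-\chi(g)}\bar\chi_\ell^{-b_g}$ is everywhere unramified, so it is trivial on $G_{K'}$. Hence $\beta_\lambda=\psi_\lambda\nu$ is equivariant on $G_{K'}$.

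Let $c$ be the odd part of $|Q|$. The classes $o(\beta_\lambda^c)$ lie in $H^2(Q,\mu_{2^\infty}(K'))$, which is finite. So they coincide for infinitely many $\lambda$. By Lemma \ref{descent}, the corresponding characters $\psi_\lambda^c$ all have the same restriction to $G_{K'M}$. Thus they all become trivial over one finite extension of $M$. Since $rc$ is odd, this extension is not H-tor-finite, and neither is $M$.

{\bf STEP 2.} Suppose that $M$ is not H-tor-finite. By (1) and Lemma \ref{reduce}, there are $X$ and $i$ with $W_\ell^{G_M}\ne0$ for infinitely many odd $\ell$. Proposition \ref{type} with $d=D=1$ gives $F\supset F_0$, $n$, characters $\psi$ trivial on $G_{FM}$, and integers $b_g$ satisfying the congruence in (C3). It remains to construct $\nu$. We do this separately for its odd part and its $2$-primary part.

Multiplying the congruence by $1+\iota$, we get $\bar\chi_\ell^{2b_g}=\bar\chi_\ell^{-i(\chi(g)-1)}$. So for the odd part of $\nu$ we take the character of odd order whose square is the odd part of $\bar\chi_\ell^{-i}$.

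{\bf STEP 3.} Let $\psi_2$ be the $2$-primary part of $\psi$. By Kummer theory, there is an element $\alpha$, some $2$-power of which lies in $K^\times$, such that the cocycle $\kappa(g)=g\alpha/\alpha$ of $G_K$ agrees with $\psi_2$ on $G_{F^{\cyc}}$. In particular, $\alpha$ lies in an abelian extension of $F$. We bound the order of $\kappa$ by an argument in the style of Schinzel's theorem on abelian binomials \cite{Sc}.

Fix $g_0\in G_{KF}$, independent of $\lambda$, with $\gamma=\chi_2(g_0)\ne1$. After multiplying $\alpha$ by a $2$-power root of unity, we may assume $\kappa(g_0)=1$. An element $g'\in G_{KF}$ commutes with $g_0$ on $\alpha$, so $\kappa(g')^{\gamma-1}=1$. For $g\in G_K$, write $g_0g=gg'$ with $g'\in G_{KF}$. Then $\kappa(g)^\gamma=\kappa(g)\kappa(g')^{\chi(g)}$, so $\kappa(g)^{(\gamma-1)^2}=1$. Hence $\alpha^{q}\in K$ for a power $q$ of $2$ independent of $\lambda$.

The characters $\psi^{g-\chi(g)}\bar\chi_\ell^{-b_g}$ of $G_F$ are unramified outside $S$, and their $t$-th powers are everywhere unramified. So they have bounded order. By Hermite's theorem they are all trivial on $G_{F'}$, for a finite Galois extension $F'/\Q$ containing $F(\mu_q)$ and independent of $\lambda$ and $g$.

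On $G_{KF'}$, the cocycle $\kappa$ is an equivariant character, and $\kappa\psi_2^{-1}$ factors through $\chi$. So $\kappa\psi_2^{-1}$ extends to a character $\nu_2$ of $G_\Q$ of $2$-power order. The equivariance of $\kappa$ gives $\psi_2^{g-\chi(g)}=\nu_2^{\chi(g)-1}$ on $G_{KF'}$, and the left side is the $2$-primary part of $\bar\chi_\ell^{b_g}$.

Together with STEP 2, this gives $\nu$ with $\bar\chi_\ell^{b_g}=\nu^{\chi(g)-1}$ on $G_{KF'}$. Both sides factor through $\chi$, and $\chi(G_{KF'})\supset\chi(G_{K(\mu_{q'})})$ for some $q'$. Hence (C3) fails for the CM field $F_0(\mu_{q'})$.
\end{proof}

\subsection{Proof of Theorem \ref{MT:exact}}

\begin{proof}[Proof of Theorem \ref{MT:exact}]
Whenever (C2) fails, we apply Lemma \ref{sign} (1) to $m=(1-\iota)\Phi$ and use its notation.

(1) By Theorem \ref{criterion}, it suffices to show that (C1) fails if (C2) fails. We have $\Zh[\zeta]/(\ell-\zeta)=\Z/C_e(\ell)\Z$, and $\eta$ is trivial on $G_{KF}$. So \eqref{eta} shows that $\mu_p\subset KF$ for every prime $p\nmid c'$ dividing some $C_e(\ell)$. By assumption, the prime divisors of the integers $C_e(\ell)$ therefore lie in a finite set.

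By St{\o}rmer's theorem \cite{St}, only finitely many integers of the form $x^2+1$ have all their prime divisors in a given finite set. This excludes $e\ge4$. Hence $\zeta=\pm1$, and $\eta$ has values in $\{\pm1\}$. For some prime $p$, the $p$-adic valuation of $\ell-\zeta$ is unbounded. Then \eqref{eta} gives $\chi_p=\eta$ on $G_K$, so (C1) fails.

(2) We show that (C2) and (D) are equivalent. Suppose that (C2) fails. For $g\in G_{\Q^{\cyc}}\subset G_K$, the element $c'(\eta(g)-1)$ is divisible by $\ell-\zeta$ for infinitely many $\ell$, so $\eta(g)=1$. Thus $y$ is invariant under the commutator subgroup of $G$, and there is a character $\theta\colon G\to\mathbb C^\times$ with $\theta(y)\ne0$. Applying $\theta$ to the relations satisfied by $y$, we find that $\theta(\iota)=-1$ and that $\theta(\phi)$ is a primitive $e$-th root of unity. If we identify it with $\zeta$, then $\theta=\eta$ on $G_K$. All these values have $2$-power order, so we may replace $\theta$ by its $2$-primary part. As a Dirichlet character, it satisfies $\theta(\ell)=\theta(\phi)$. By \eqref{eta}, (D) fails.

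Conversely, suppose that (D) fails for $\theta$ and $c$. The field $F$ cut out by $\theta$ is a cyclic CM field of $2$-power degree, and $\theta$ induces an isomorphism $\Z[G]/(1+\iota)\simeq\Z[\theta]$. So, for infinitely many $\ell$ and all $g\in G_K$, the element $c(g-\chi(g))$ lies in the ideal $(\ell-\phi,1+\iota)$ of $\Zh[G]$. Multiplying by $(1-\iota)\Phi$ for any CM-type $\Phi$, we see that (C2) fails.
\end{proof}

\begin{example}
(1) Let $\Sigma$ be a set of primes, and $K$ the composite of the cyclotomic $\Z_p$-extensions of $\Q$ for $p\in\Sigma$. The inertia group of $K/\Q$ at $p$ is pro-$p$. So if $k'$ is a number field and $\mu_p\subset Kk'$ with $p$ odd, then $p$ ramifies in $k'$. Thus Theorem \ref{MT:exact} (1) applies. The group $\chi_p(G_K)$ is the torsion subgroup of $\Z_p^\times$ for $p\in\Sigma$, and is $\Z_p^\times$ otherwise. Hence $K^{\Kum}$ is H-tor-finite if and only if $2,3\notin\Sigma$.

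(2) Condition (C1) alone is not sufficient in general. By Dirichlet's theorem there are distinct primes $\ell_j\equiv5\pmod8$ with $\ell_j\equiv2\pmod p$ for all odd primes $p\le j$. The field $K=\Q(\mu_{\ell_j-1}\mid j\ge1)$ has finite ramification indices, so it satisfies (C1). For $\lambda\mid\ell_j$, the character $\psi_\lambda$ of \S\ref{opt} has order dividing $\ell_j-1$, so it cuts out a Kummer extension of $K$. Hence $E(K^{\Kum})_{\tor}$ is infinite.
\end{example}

\section{TKND-AVKF fields}

A field $L$ of characteristic $0$ is {\it AVKF} if $\bigcap_nnA(L')=0$ for every finite extension $L'/L$ and every abelian variety $A$ over $L'$. It is {\it TKND} if $\overline L$ has infinite degree over the field generated over $\Q$ by the divisible elements of all the groups $L'^\times$. We use three results of Murotani and Ozeki.
\begin{itemize}
\item[(M1)] A Galois extension $L$ of an AVKF field is AVKF if and only if $A(L')[p^\infty]$ is finite for all $L'$ and $A$ as above and all primes $p$ (\cite[Corollary 3.14]{MO}).
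\item[(M2)] If $K\subset\Qb$ has finite ramification indices and $K^{\cyc}$ is AVKF, then every subfield of $K^{\Kum}$ is TKND-AVKF (\cite[Corollary 3.16 (2)]{MO} for a constant tower).
\item[(M3)] For a number field $k$, every Galois extension of $k^{\cyc}$ other than $\Qb$ is TKND (\cite[Proposition 3.3 and Example 3.4]{MO}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{MT:AVKF}]
(1) By Proposition \ref{cyc} (1), abelian varieties have finite $p$-primary torsion over finite extensions of $K^{\cyc}$. By (M1) and (M2), it remains to show that $K$ is AVKF. The hypothesis is stable under finite extensions, so it suffices to consider an abelian variety $A$ over $K$ and a divisible point $P\in A(K)$.

Let $k\subset K$ be a number field over which $A$ and $P$ are defined, and fix a prime $\ell$. The Kummer class of $P$ defines an extension
$$
0\to V_\ell(A)\to\mathcal E\to\Q_\ell\to0
$$
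of representations of $G_k$. The sets $\{P'\in A(K)\mid\ell^nP'=P\}$ are finite and non-empty, so their inverse limit is non-empty. Hence the extension splits over $G_K$.

Let $\mathcal E_0$ be the space of vectors which, for each $v\mid\ell$, are fixed by an open subgroup of $I_v\cap G_k$. It is $G_k$-stable. It contains $\mathcal E^{G_K}$, so it maps onto $\Q_\ell$. It meets $V_\ell(A)$ trivially, by Lemma \ref{odd} (1) applied to the $\Q$-scheme $A^\vee$. So the extension splits over $G_k$, and $P$ is a torsion point by the Mordell--Weil theorem. Since every $A(K)[p^\infty]$ is finite, a divisible torsion point of $A(K)$ is zero.

(2) The field $K^{\Kum}$ is a metabelian Galois extension of a number field $k$ and contains $k^{\cyc}$. So it is TKND by (M3). Number fields are AVKF. Therefore (M1) and Theorem \ref{criterion} (1) show that $K^{\Kum}$ is AVKF if and only if (C1) holds.
\end{proof}

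\end{document}
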